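\documentclass[12pt]{amsart}

\usepackage{amssymb}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\su{\subseteq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Enveloping algebras of bounded complexity]{Enveloping algebras of restricted Lie superalgebras of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u(L)$ be the restricted enveloping algebra of a restricted Lie superalgebra $L$ in characteristic $p>2$. For every $n$ and every ground field, we determine when $u(L)$ satisfies an identity that fails for $(n+1)\times(n+1)$ matrices. The case $n=1$ is that of non-matrix identities. Over an algebraically closed field with $p>3$, we show that such an $L$ has a subalgebra and an ideal whose enveloping algebras satisfy a non-matrix identity. Their codimensions are bounded by a fixed power of $\log n$ and by $n$ times such a power, respectively. Both bounds are best possible up to the power of $\log n$.
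\end{abstract}

\maketitle

\section{Introduction}

The complexity of a proper variety of unital associative algebras over a field $\F$ is the largest $n$ for which the variety contains $M_n(\F)$. The varieties of complexity $1$ are the non-matrix varieties. They are defined by the presence of a non-matrix polynomial identity (PI), that is, one which fails in $M_2(\F)$. In positive characteristic, Kemer \cite{K} showed that the radical of a relatively free algebra of such a variety is nil of bounded index. Samoilov \cite{Sa} extended this to every complexity when the field is infinite.

The study of identities of enveloping algebras goes back to Latyshev \cite{L} and Bahturin \cite{B}. The restricted enveloping algebras that satisfy a PI were described by Passman \cite{Pa} and Petrogradsky \cite{P91}, and in the super case by Petrogradsky \cite{P92}. Non-matrix identities were treated by Riley and Wilson \cite{RW} for restricted Lie algebras, and by Bergen, Riley and Usefi \cite{BRU} for ordinary Lie superalgebras.

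Let $L=L_0\oplus L_1$ be a restricted Lie superalgebra over a field $\F$ of characteristic $p>2$, with bracket $(\,,)$ and restricted enveloping algebra $u(L)$. When $p=3$ we require $((y,y),y)=0$ for $y\in L_1$. A subset of $L_0$ is \emph{$p$-nilpotent} if a single power of the $p$-map annihilates it. Usefi \cite{U09,U13} proved that the following are equivalent over a perfect field:
\begin{itemize}
\item $u(L)$ satisfies a non-matrix PI;
\item the commutator ideal of $u(L)$ is nil of bounded index;
\item $u(L)$ is PI, $(L_0,L_0)$ is $p$-nilpotent, and $L_1$ has a subspace $M\supseteq(L_1,L_0)$ of codimension at most $1$ with $(M,L_1)$ $p$-nilpotent.
\end{itemize}
Examples in \cite{U13} show that the last condition is not necessary over imperfect fields. Our aim is to pass from complexity $1$ to arbitrary complexity.

We write $c(L)$ for the complexity of the variety generated by $u(L)$. Let $\K$ be the algebraic closure of $\F$, put $L_\K=L\otimes\K$, and let $\St_k$ be the standard polynomial of degree $k$. The \emph{index} of a subalgebra $H$ is
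$$[L:H]=p^{\dim L_0/H_0}\,2^{\dim L_1/H_1}.$$
For $i=0,1$, let $\Delta_i$ be the set of $x\in L_i$ such that $(x,W)$ is $p$-nilpotent for some subspace $W$ of finite codimension in $L_i$, and put $\Delta(L)=\Delta_0+\Delta_1$. If $u(L)$ is PI, then $\Delta(L_\K)$ is a subalgebra of finite index (Lemma \ref{delta}).

\begin{thm}\label{main}
Let $\F$ be any field of characteristic $p>2$, let $n\geq 1$, and put $\Delta=\Delta(L_\K)$. The following are equivalent:
\begin{enumerate}
\item $u(L)$ satisfies an identity that fails in $M_{n+1}(\F)$.
\item The ideal of $u(L)$ generated by the values of $\St_{2n}$ is nil of bounded index.
\item $u(L)$ is PI, and $[L_\K:\Delta]\cdot\dim V\leq n$ for every finite-dimensional simple (ungraded) $u(\Delta)$-module $V$.
\end{enumerate}
\end{thm}

Thus $c(L)$ equals $[L_\K:\Delta]$ times the largest dimension of such a module $V$. In particular $c(L)=c(L_\K)$. For $n=1$, conditions (1) and (2) are Usefi's first two conditions. Over infinite fields the equivalence of (1) and (2) also follows from Samoilov's theorem, which we do not use. Theorem \ref{main} is proved in Section \ref{sec-complexity}.

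Our second theorem converts the bound on simple modules into a statement about the structure of $L$. It says that $L$ is close to one of the algebras described by Usefi. Call $H$ \emph{non-matrix} if $u(H)$ satisfies a non-matrix PI.

\begin{thm}\label{structure}
Let $\F$ be algebraically closed, suppose that $c(L)\leq n$, and put $\ell=1+2\log_2 n$.
\begin{enumerate}
\item $L$ has a non-matrix ideal of codimension at most $3n^2\ell$.
\item If $p>3$ or $L_0$ is solvable, then $L$ has a non-matrix subalgebra $B$ and a non-matrix ideal $I$ with
$$\dim L/B\leq C\ell^{27},\qquad \dim L/I\leq Cn\ell^{28},$$
where $C$ is an absolute constant. If in addition $L_1=0$ or $L$ is solvable, the exponents $27$ and $28$ can be replaced by $3$ and $4$.
\end{enumerate}
Conversely, $c(L)\leq[L:B]$ for every non-matrix subalgebra $B$ of finite index.
\end{thm}

The bounds do not depend on the degree of the identity. By the last assertion, $\dim L/B\geq\log_p c(L)$ always, and Example \ref{zass} shows that $\dim L/I\geq n$ can be unavoidable. So both bounds in (2) are sharp up to the power of $\ell$. The proof occupies Sections \ref{sec-simple} and \ref{sec-structure}. Part (2) uses the classification of simple Lie algebras for $p>3$, but no classification of simple Lie superalgebras. We have not been able to settle the following sharper form.

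\begin{prob}
Over an algebraically closed field of characteristic $p>2$, does every $L$ with $u(L)$ PI have a non-matrix subalgebra of index at most $c(L)^C$, for an absolute constant $C$?
\end{prob}

Theorem \ref{structure} is a modular Lie counterpart of the theorem of Isaacs and Passman \cite{IP} on groups with representations of bounded degree. The idea of lowering the largest degree one step at a time comes from that theory. The use of delta sets is modelled on \cite{B,BP,Pa}, and the use of the regular representation follows \cite{U09}.

\section{Preliminaries}

We refer to \cite{BMPZ} for Lie superalgebras and to \cite{Ro} for PI-algebras. Subalgebras and ideals of $L$ are homogeneous and closed under the $p$-map. A \emph{Lie ideal} is a homogeneous ideal that need not be closed under the $p$-map. Long commutators are left-normed. A \emph{character} of $H$ is an algebra homomorphism $u(H)\to\F$ that vanishes on $H_1$.

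Let $H$ be a subalgebra of finite index $r$. By the PBW Theorem, $u(L)$ is a free right $u(H)$-module of rank $r$, so left multiplication embeds $u(L)$ in $M_r(u(H))$. We write $\Ind_H^L\theta=u(L)\otimes_{u(H)}\theta$. This module is filtered by the degree of monomials in a basis of $L$ modulo $H$. For graded $\theta$ the layers are, as $H$-modules, the tensor products of $\theta$ with the truncated symmetric powers of the superspace $L/H$.

\begin{thm}[\cite{P92}]\label{pet}
If $u(L)$ is PI, then $L$ has ideals $M\su N$ such that $L/N$ and $M$ are finite-dimensional, $(N,N)\su M$, and $M_0$ is $p$-nilpotent.
\end{thm}

\begin{lem}[{\cite[Section 2]{U09}}]\label{omega}
If $P$ is finite-dimensional and $P_0$ is $p$-nilpotent, then the augmentation ideal of $u(P)$ is nilpotent.
\end{lem}

In the rest of this section the field is algebraically closed.

\begin{lem}\label{char}
Let $A$ be an abelian restricted Lie algebra. Every character of a subalgebra extends to $A$. If $d\in u(A)$ is not nilpotent, then $\chi(d)\neq0$ for some character $\chi$.
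\end{lem}
\begin{proof}
If $A''$ is generated by a subalgebra $A'$ and one more element, then $u(A'')$ is a finitely generated $u(A')$-algebra and a free $u(A')$-module. By the Nullstellensatz, characters of $A'$ extend to $A''$, and Zorn's lemma gives the first claim. For the second, apply the Nullstellensatz to $u(A')$, where $A'$ is finitely generated and $d\in u(A')$, and then extend.
\end{proof}

The next lemma is a case of Blattner's irreducibility criterion \cite{Bla}.

\begin{lem}\label{blattner}
Let $N$ be an abelian ideal of finite codimension in $L$, let $\chi$ be a character of $N$, and put $S=\{x\in L\mid\chi((x,N))=0\}$. If $\theta$ is a simple ungraded $u(S)$-module on which $N$ acts by $\chi$, then $\Ind_S^L\theta$ is simple.
\end{lem}
\begin{proof}
Take a homogeneous basis $x_1,\dots,x_t$ of $L$ modulo $S$, and homogeneous $z_i\in N$ with $\chi((z_i,x_j))=\delta_{ij}$. The operator $z_i-\chi(z_i)$ lowers degrees by one, and on the associated graded space it acts as the partial superderivative with respect to $x_i$. All exponents are less than $p$, so every non-zero submodule meets $1\otimes\theta$. It therefore contains $1\otimes\theta$.
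\end{proof}

\begin{lem}\label{nil}
Let $N$ be an abelian ideal of finite codimension in $H$, and let $R\su N$ be an ideal of $H$ with $R_0$ $p$-nilpotent. Then $M_r(Ru(H))$ is nil of bounded index for every $r$.
\end{lem}
\begin{proof}
The regular representation embeds this ring in $M_q(Ru(N))$, where $q=r[H:N]$. Choose $h\geq1$ with $z^{p^h}=0$ for all $z\in R_0$. The algebra $u(N)$ is supercommutative, so every homogeneous element of $Ru(N)$ has zero $p^h$-th power. The $2q^2$ homogeneous components of the entries of a matrix therefore generate a nilpotent algebra, of index bounded in terms of $p^h$ and $q$.
\end{proof}

\section{Complexity}\label{sec-complexity}

Modules are ungraded in this section. Until the proof of Theorem \ref{main}, $L$ is defined over $\K$, the algebra $u(L)$ is PI, and $\Delta=\Delta(L)$.

Take $M\su N$ as in Theorem \ref{pet}. The ideal $Mu(L)$ is nilpotent by Lemma \ref{omega}, and $\Delta$ is the preimage of $\Delta(L/M)$. Hence in the next three proofs we may assume that $M=0$, so that $N$ is abelian. The $p$-th powers of elements of $N_0$ are then central in $L$. Put
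$$N^{(k)}=\{z\in N_0\mid z^{p^k}=0\}.$$
For a homogeneous subspace $X$, we write $X_0$ for its even part.

\begin{lem}\label{delta}
$\Delta$ is a subalgebra containing $N$. There is an $h$ such that $(\Delta,N)_0$ is finite-dimensional modulo $N^{(h)}$.
\end{lem}
\begin{proof}
A homogeneous element $x$ lies in $\Delta$ if and only if $(x,N)_0$ is finite-dimensional modulo some $N^{(k)}$. So $\Delta$ is a subspace containing $N$. It is a subalgebra because $((x,y),N)\su(x,N)+(y,N)$, and $(x^p,N)\su(x,N)$ for even $x$. The last claim holds because $\Delta/N$ is finite-dimensional.
\end{proof}

We fix such an $h$.

\begin{prop}\label{upper}
Suppose that all finite-dimensional simple $u(\Delta)$-modules have dimension at most $m$. Then $u(\Delta)$ has an ideal $J$ such that, for every $r$, the ring $M_r(J)$ is nil of bounded index and $M_r(u(\Delta)/J)$ satisfies $\St_{2rm}$.
\end{prop}
\begin{proof}
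Let $R$ be the largest homogeneous $\Delta$-submodule of $N$ whose even part lies in $N^{(h)}$. By maximality it is closed under the $p$-map, so it is an ideal of $\Delta$. Put $Z=\{z\in N\mid(\Delta,z)\su R\}$.

Let $\mathcal A$ be the image in $\End(N)$ of the augmentation ideal of $u(\Delta)$. It is finite-dimensional, since $N$ acts trivially. A homogeneous $z$ lies in $Z$ exactly when $(\mathcal Az)_0\su N^{(h)}$. As $\mathcal AN\su(\Delta,N)$, Lemma \ref{delta} shows that $Z$ has finite codimension. Moreover $Z_1\su R$, by the maximality of $R$. Thus $\bar Z=Z/R$ is an even central ideal of finite codimension in $\Gamma=\Delta/R$.

Choose a finitely generated subalgebra $\Gamma'$ with $\Gamma=\Gamma'+\bar Z$. The algebra $u(\Gamma')$ is affine and is a finite module over its center. Hence its Jacobson radical $J'$ is nilpotent and its simple modules are finite-dimensional. On each simple module, $\Gamma'\cap\bar Z$ acts by a character. Extending this character to $\bar Z$ extends the module to $\Gamma$, so its dimension is at most $m$.

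Now $J'u(\Gamma)$ is a nilpotent ideal, and $u(\Gamma)/J'u(\Gamma)$ is an image of $(u(\Gamma')/J')\otimes u(\bar Z)$. Let $J$ be the preimage of $J'u(\Gamma)$ in $u(\Delta)$. By the Amitsur--Levitzki Theorem, $M_r(u(\Delta)/J)$ satisfies $\St_{2rm}$. A power of $J$ lies in $Ru(\Delta)$, so Lemma \ref{nil} completes the proof.
\end{proof}

\begin{prop}\label{lower}
Let $L=\Lambda\otimes_\F\K$, where $\Lambda$ is a restricted Lie superalgebra over $\F$, and $\F$ is finite or equal to $\K$. Put $r=[L:\Delta]$. If $u(\Delta)$ has a simple module $V$ of finite dimension $m$, then $M_{rm}(\F)$ satisfies every identity of $u(\Lambda)$.
\end{prop}
\begin{proof}
We take the ideals $M$ and $N$ to be defined over $\F$.

\medskip\noindent\emph{Step 1.} There is a non-nilpotent $d\in u(N_0)$ such that $\Ind_N^\Delta\chi$ has a composition factor of dimension at least $m$ whenever $\chi(d)\neq0$.

For $m=1$ take $d=1$. Otherwise choose $a=\St_{2m-2}(a_1,\dots,a_{2m-2})a'$ in $u(\Delta)$ that acts on $V$ as a non-zero idempotent. Let $\rho(a)$ be the matrix of $a$ in the regular representation over $u(N)$, reduced modulo $N_1u(N)$. Its entries lie in the commutative ring $u(N_0)$, and $\chi(\rho(a))$ is the matrix of $a$ on $\Ind_N^\Delta\chi$. Since $V$ has an $N$-eigenvector, it is a quotient of one of these induced modules. Hence some non-leading coefficient $d$ of the characteristic polynomial of $\rho(a)$ is not nilpotent. If $\chi(d)\neq0$, then $a$ is not nilpotent on $\Ind_N^\Delta\chi$. As $a$ kills all simple modules of dimension less than $m$, the claim follows.

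\medskip\noindent\emph{Step 2.} Let $x_1,\dots,x_t$ be a homogeneous basis of $L$ modulo $\Delta$, and put
$$W=\{w\in N\mid(\Delta,w)_0\su N^{(h)}\}.$$
This is a homogeneous subspace of finite codimension. For $w_j\in W$ of the same parity as $x_j$, let $D_j\in u(N_0)$ be the determinant of the even components of $(x_\mu,w_\nu)$, $1\leq\mu,\nu\leq j$. We claim that for every $k$ the $w_j$ can be chosen in $W\cap\Lambda$ so that $(dD_t)^{p^k}\neq0$.

By the PBW Theorem, the kernel of $u(N_0)\to u(N_0/N^{(k)})$ consists of the elements with zero $p^k$-th power. We work in $u(N_0/N^{(k)})$, where $d\neq0$. Suppose that $dD_{j-1}\neq0$, with $D_0=1$, but $dD_j=0$ for every choice $w$ of $w_j$. Expanding along the last column gives
$$\sum_\mu e_\mu\,(x_\mu,w)=0,\qquad e_j=dD_{j-1}\neq0,$$
where the sum is over those $\mu\leq j$ with $x_\mu$ of the parity of $x_j$.

The $e_\mu$ involve only finitely many members of a basis of $N_0/N^{(k)}$. For $w$ in a subspace of finite codimension, the elements $(x_\mu,w)$ lie in the span of the other members. Compare the coefficients of a PBW monomial that occurs in $e_j$. We obtain scalars $\alpha_\mu$, with $\alpha_j\neq0$, such that $(\sum\alpha_\mu x_\mu,w)\in N^{(k)}$ for all these $w$. Then $\sum\alpha_\mu x_\mu\in\Delta$, a contradiction.

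By induction, suitable $w_j\in W$ exist. The space $W$ is stable under the Galois group of $\K/\F$, so it is spanned by $W\cap\Lambda$. As $D_t$ is multilinear in the $w_j$, the claim follows.

\medskip\noindent\emph{Step 3.} Let a hat denote the ultrapower along a non-principal ultrafilter on the positive integers. The field $\Omega=\widehat\K$ is algebraically closed. Let $L^\sharp$ be the $\Omega$-span of $\widehat\Lambda$ in $\widehat L$, and put $N^\sharp=L^\sharp\cap\widehat N$ and $\Delta^\sharp=L^\sharp\cap\widehat\Delta$. Bases of $L/N$ and $\Delta/N$ remain bases of $L^\sharp/N^\sharp$ and $\Delta^\sharp/N^\sharp$. In particular, the property of $d$ in Step 1 holds for characters of $N^\sharp$.

The choices made in Step 2 for $k=1,2,\dots$ define elements $w_j\in N^\sharp$. For these, $dD_t\in u(N_0^\sharp)$ is not nilpotent and $(\Delta^\sharp,w_j)_0$ is $p$-nilpotent. By Lemma \ref{char}, there is a character $\chi$ of $N^\sharp$ with $\chi(dD_t)\neq0$. Then $\chi((\Delta^\sharp,w_j))=0$, and the matrix of the $\chi((x_\mu,w_\nu))$ is invertible. So the subalgebra $S=\{x\in L^\sharp\mid\chi((x,N^\sharp))=0\}$ lies in $\Delta^\sharp$.

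Let $\theta$ be a composition factor of $\Ind_{N^\sharp}^{\Delta^\sharp}\chi$ of dimension at least $m$. Its $\chi$-eigenspace is non-zero and $S$-stable, so it contains a simple $u(S)$-module $\theta'$. By Lemma \ref{blattner}, $\theta\cong\Ind_S^{\Delta^\sharp}\theta'$, and $\Ind_S^{L^\sharp}\theta'$ is simple of dimension $q=r\dim\theta\geq rm$.

By the PBW Theorem, $u(\widehat\Lambda)$ embeds in $\widehat{u(\Lambda)}$, so it satisfies the identities of $u(\Lambda)$. Its image $A$ in $M_q(\Omega)$ spans $M_q(\Omega)$, and is therefore a prime algebra of PI-degree $q$. If the center of $A$ is finite, then $A$ is a $q\times q$ matrix algebra over a finite extension of $\F$. Otherwise the identities of $A$ hold in all scalar extensions of its ring of central quotients. In both cases they hold in $M_q(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(2)\Rightarrow(1)$: some power of $\St_{2n}(x_1,\dots,x_{2n})y$ is an identity of $u(L)$. It fails in $M_{n+1}(\F)$, because
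$$\St_{2n}(e_{11},e_{12},e_{22},\dots,e_{nn},e_{n,n+1})\,e_{n+1,1}=e_{11}.$$

$(1)\Rightarrow(3)$: if $\F$ is infinite, then $u(L_\K)$ satisfies the identities of $u(L)$, and we may assume that $\F=\K$. Proposition \ref{lower} now applies.

$(3)\Rightarrow(2)$: put $r=[L_\K:\Delta]$. Let $m$ be the largest dimension in (3), so that $rm\leq n$, and take $J$ from Proposition \ref{upper}. The embedding $u(L)\su u(L_\K)\su M_r(u(\Delta))$ maps the values of $\St_{2n}$ into the ideal $M_r(J)$, which is nil of bounded index.
\end{proof}

\begin{eg}
The simple $u(L)$-modules alone do not determine $c(L)$. Let $L=L_0$ be generated by $x$, elements $a_i$, and central elements $z_i$, for $i\geq1$. Impose the relations $(x,a_i)=z_i$, $(a_i,a_j)=0$ and $x^p=a_i^p=z_i^{p^i}=0$. The only simple $u(L)$-module is trivial. However, $\Delta(L)$ has codimension $1$, so $c(L)=p$.
\end{eg}

\section{Simple modules}\label{sec-simple}

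From now on $\F=\K$, and modules are finite-dimensional, restricted and $\Z_2$-graded. We write $\End_L(V)$ for the algebra of endomorphisms that supercommute with $L$. For a simple module $V$, this algebra is either $\K$ or $\K\oplus\K J$ with $J$ odd and invertible. The image of $u(L)$ in $\End(V)$ has dimension
$$s(V)=(\dim V)^2/\dim\End_L(V).$$
Without its grading, $V$ is simple in the first case, and is a sum of two simple modules of equal dimension in the second.

Let $s(L)$ be the supremum of $s(V)$ over all simple $V$. Then $s(L)=1$ if and only if all simple modules are one-dimensional. If $c(L)\leq n$, then $\dim V\leq 2n$ and $s(L)\leq2n^2$. If $H$ has finite index, then a simple $H$-module $\theta$ embeds in every simple quotient of $\Ind_H^L\theta$, so $s(H)\leq s(L)$.

We call an action \emph{triangular} if all its composition factors are one-dimensional. Suppose that $H$ has finite index and acts triangularly on $L/H$. Then the $H$-composition factors of $\Ind_H^L\theta$ are tensor products of $\theta$ with one-dimensional modules. They have the same dimension and the same value of $s$ as $\theta$.

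\begin{lem}\label{ratio}
Let $H$ be a subalgebra of finite index that acts triangularly on $L/H$. Let $\theta$ be a simple $H$-submodule of a simple $L$-module $V$. Then either $s(V)\geq2s(\theta)$, or $V=\theta$ and $\End_H(V)=\End_L(V)$.
\end{lem}
\begin{proof}
As $V$ is a quotient of $\Ind_H^L\theta$, its dimension is a multiple of $\dim\theta$. If $V\neq\theta$, then $s(V)\geq\frac12(\dim V)^2\geq2s(\theta)$. If $V=\theta$ and the two endomorphism algebras differ, then $s(V)=2s(\theta)$.
\end{proof}

The next result drives the proof of Theorem \ref{structure}.

\begin{prop}\label{halve}
Let $s(L)$ be finite, and let $H$ be a subalgebra of finite index that acts triangularly on $L/H$. If $H$ annihilates two linearly independent vectors of a simple $L$-module $U$, then $s(H)\leq s(L)/2$.
\end{prop}
\begin{proof}
Suppose that $s(\theta)>s(L)/2$ for some simple $H$-module $\theta$. Let $V$ be a simple quotient of $\Ind_H^L\theta$, and let $\pi:U\otimes V\to V'$ be a simple quotient. The action of $H$ on $U$ is triangular, since $U$ is induced from a trivial $H$-module up to taking a quotient. So all $H$-composition factors of $V$ and $V'$ have the same value of $s$ as $\theta$. By Lemma \ref{ratio}, $V$ and $V'$ are simple over $H$, and have the same endomorphisms over $H$ as over $L$.

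Put $f_u(v)=\pi(u\otimes v)$. The map $u\mapsto f_u$ is a non-zero homomorphism, so it identifies $U$ with an $L$-submodule of $\Hom(V,V')$. Take independent homogeneous vectors $u,u'$ annihilated by $H$. Then $f_u$ and $f_{u'}$ are non-zero $H$-homomorphisms, and hence bijective. Therefore
$$f_{u'}=f_uJ=J'f_u$$
for some $J\in\End_L(V)$ and $J'\in\End_L(V')$. These are homogeneous and not scalar, so they are odd.

The maps $f\mapsto J'f$ and $f\mapsto(-1)^{|f|}fJ$ are anticommuting odd $L$-automorphisms of $\Hom(V,V')$. Both send $f_u$ to $\pm f_{u'}$, so both preserve the simple submodule $U$. But the odd part of $\End_L(U)$ has dimension at most $1$. Since $p\neq2$, it cannot contain two anticommuting invertible elements.
\end{proof}

\begin{cor}\label{step}
Let $s(L)$ be finite. Suppose that a simple module $U$ with $\dim U>1$ contains a homogeneous $v\neq0$ with $\dim Lv\leq t$. Then $L$ has a subalgebra $H$ with $\dim L/H\leq t+t^2$ and $s(H)\leq s(L)/2$.
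\end{cor}
\begin{proof}
Let $G$ be the annihilator of $v$ in $L$, and let $H$ be the kernel of the action of $G$ on $L/G$. Then $\dim L/H\leq t+t^2$, and $H$ acts trivially on $L/G$ and on $G/H$. Also $H$ annihilates $\K v+Lv$, which has dimension at least $2$. Apply Proposition \ref{halve}.
\end{proof}

\begin{lem}\label{base}
If a module $V$ is generated by a homogeneous vector $v$, then the image of $L$ in $\End(V)$ has dimension at most $\dim Lv\cdot\dim V$.
\end{lem}
\begin{proof}
Let $x\in L$ be homogeneous with $xV\neq0$. In a product $xy_1\cdots y_jv$ with homogeneous $y_i\in L$, move $x$ to the right. The resulting expansion shows that some commutator $(x,y_1,\dots,y_j)$, with $j\geq0$, does not annihilate $v$. For the least such $j$, the expansion reduces to
$$xy_1\cdots y_jv=\pm(x,y_1,\dots,y_j)v,$$
which is a non-zero element of $Lv$. So composing with an even projection $V\to Lv$ embeds the image of $L$ in $\Hom(V,Lv)$.
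\end{proof}

\section{Non-matrix subalgebras and ideals}\label{sec-structure}

To apply Corollary \ref{step}, we need vectors $v$ for which $Lv$ is small. In this section $\ell\geq1$, and all constants implied by $O(\cdot)$ are absolute. If $s(L)\leq2^\ell$, then every simple module has dimension at most $2^{(\ell+1)/2}\leq2^\ell$.

The first lemma is the familiar argument for completely solvable algebras; compare \cite{WK,Sh}.

\begin{lem}\label{solvable}
Let $Q$ be finite-dimensional with triangular adjoint action. Then every simple module $U$ contains a homogeneous $v\neq0$ with $\dim Qv\leq1+\log_2s(U)$.
\end{lem}
\begin{proof}
We use induction on $s(U)$. We may assume that $Q\su\End(U)$ and that $\dim U>1$. Let $Z$ be the space of scalars in $Q$. Choose a homogeneous $a\in Q\setminus Z$ with $(Q,a)\su\K a+Z$.

Suppose first that $a$ is even, or that $a$ is odd and $a^2=0$. Let $U'$ be an eigenspace of $a$. It is a proper non-zero homogeneous subspace. Each $(x,a)$ acts on $U'$ as a scalar, and this scalar vanishes exactly when $x$ preserves $U'$. So the stabilizer $S$ of $U'$ has codimension $1$, and $U$ is not simple over $S$.

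Now suppose that $a$ is odd and $a^2\neq0$, so that $(a,a)$ is a non-zero scalar. For even $x$ we have $(x,a)=\alpha a$ and $0=(x,(a,a))=2\alpha(a,a)$, whence $\alpha=0$. For odd $x$ we have $(x,a)\in Z$. So the centralizer $S$ of $a$ has codimension $1$, and $a\in\End_S(U)\setminus\End_Q(U)$.

In both cases Lemma \ref{ratio} gives a simple $S$-submodule $\theta$ with $s(\theta)\leq s(U)/2$. Apply the induction hypothesis to $\theta$.
\end{proof}

We use the classification of simple Lie algebras \cite{PS} only through the following statement.

\begin{thm}\label{class}
Let $S$ be a finite-dimensional non-abelian simple Lie algebra, with $p>3$. Let $w$ be the number of simple roots if $S$ is classical, and $w=\log_2\dim S$ otherwise. Then $S$ has a proper subalgebra of codimension $O(w)$, and $\dim(\Der S/S)=O(w)$.
\end{thm}

This is read off from \cite[Chapters 4 and 7]{St}. For classical $S$ one takes a suitable maximal parabolic subalgebra, and $\dim(\Der S/S)\leq1$. Otherwise $S$ is of Cartan or Melikian type. If $\nu$ is the sum of its height parameters, then $\dim S\geq p^\nu-2$, the standard maximal subalgebra has codimension at most $\max(\nu,5)$, and $\dim(\Der S/S)\leq\nu+2$. The last bound passes from graded to filtered algebras. Indeed, $\dim\Der S\leq\dim\Der(\gr S)$, and $\Der(\gr S)$ embeds in the derivation algebra of the simple graded algebra at which the derived series of $\gr S$ ends.

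\begin{lem}\label{even}
Let $p>3$, and let $Q=Q_0$ be finite-dimensional with $s(Q)\leq2^\ell$. Let $I$ be a non-abelian minimal Lie ideal on which $Q$ acts faithfully. Then $\dim Q\varphi=O(\ell)$ for some non-zero $\varphi\in I^*$.
\end{lem}
\begin{proof}
By Block's theorem \cite{Blo}, $I\cong S\otimes\mathcal O$, where $S$ is simple and $\mathcal O=\K[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$. Moreover
$$Q\su\Der I=(\Der S\otimes\mathcal O)\oplus(1\otimes\Der\mathcal O).$$
Since $I$ is a simple module, $p^m\dim S\leq2^\ell$. Thus $m\leq\ell$, and $w\leq\ell$ if $S$ is not classical. If $S$ is classical, choose $k\geq w/2$ pairwise non-adjacent simple roots. They give a restricted subalgebra $\mathfrak{sl}_2^{\oplus k}\otimes1$ of $Q$, which has a simple module of dimension $2^k$. Hence $w\leq2\ell$ in all cases.

Take a proper subalgebra $S'$ of $S$ of codimension $O(\ell)$, and a non-zero $\psi\in S^*$ that vanishes on $S'$. The functionals in $S'\psi$ also vanish on $S'$, so $\dim S\psi\leq2\dim S/S'$. By Theorem \ref{class}, $\dim(\Der S)\psi=O(\ell)$. Let $\varepsilon$ be the augmentation of $\mathcal O$. Then $\varphi=\psi\otimes\varepsilon$ satisfies $\dim Q\varphi\leq\dim(\Der S)\psi+m$.
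\end{proof}

In the super case there is no list of simple algebras or of their outer derivations to consult. The next proposition serves in place of such a list.

\begin{prop}\label{outer}
Let $Q$ be finite-dimensional with $s(Q)\leq2^\ell$. Let $I=(I,I)$ be a minimal Lie ideal on which $Q$ acts faithfully, and let $E$ be the ideal it generates. Suppose that $\dim E\varphi\leq t_0$ for some homogeneous non-zero $\varphi\in I^*$, and put $t=t_0+t_0^2$. Then $\dim Q\psi\leq3t^2\ell$ for some homogeneous non-zero $\psi\in I^*$.
\end{prop}
\begin{proof}
\emph{Step 1.} We construct a large nilpotent subalgebra $P$ of $E$.

Let $E^\varphi$ be the annihilator of $\varphi$ in $E$, and let $H$ be the kernel of its action on $E/E^\varphi$. Then $\dim E/H\leq t$, and $H$ acts trivially on $Q/E$, $E/E^\varphi$ and $E^\varphi/H$. So $H$ acts nilpotently on $\Ind_H^Q\K\varphi$, and hence on its quotient $I^*$. By faithfulness, $H_0$ is $p$-nilpotent.

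Let $P\supseteq H$ be maximal among the subalgebras of $E$ with $p$-nilpotent even part. Let $G$ be its normalizer in $E$, and put $T=(G/P)_0$. By maximality, $T$ has no non-zero $p$-nilpotent elements, and $(y,y)\neq0$ for every non-zero odd $y\in G/P$. In particular, all elements of $T$ are semisimple.

Suppose that $(x,y)=\alpha y\neq0$ with $x\in T$ and $y\in G/P$ homogeneous. If $y$ is even, then $(\ad y)^2x=0\neq(\ad y)x$, contrary to the semisimplicity of $y$. So $T$ is a torus. If $y$ is odd, then $0=(x,(y,y))=2\alpha(y,y)$, which is again impossible. Thus $T$ is central in $G/P$.

By Lemma \ref{omega}, $P$ annihilates every simple $G$-submodule of $E/P$, so such a submodule lies in $G/P$. It contains no odd $y\neq0$, since $\K(y,y)$ would be a smaller submodule. Hence the socle of the $G$-module $E/P$ lies in $T$.

\medskip\noindent\emph{Step 2.} Put
$$P'=\{y\in P\mid(y,E)\su P\},\qquad P''=\{y\in P\mid(y,Q)\su P\}.$$
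Then $P'$ is $G$-stable and $\dim P/P'\leq t^2$. For homogeneous $D\in Q$, the map $y\mapsto(y,D)+P$ from $P'$ to $E/P$ commutes with $G$, because $(P',(G,D))\su P$. The common kernel of these maps is $P''$.

Let $Y$ be the socle of the $G$-module $X=P'/P''$. Some family of at most $\dim Y$ of the maps is jointly injective on $Y$, and therefore on $X$. Hence $\dim X\leq t\dim Y$.

By Step 1, the bracket induces a pairing $Y\times Q\to T$ with zero left kernel. The dual of $T$ has a basis consisting of at most $t$ characters. So for some character $\chi$, the composite pairing $Y\times Q\to\K$ has rank $k\geq\dim Y/t$. Regard $\chi$ as a character of $A=G_0+P$ that vanishes on $P$. We obtain homogeneous $y_1,\dots,y_k\in P'$ and $D_1,\dots,D_k\in Q$ with
$$(y_i,D_j)\in A,\qquad\chi((y_i,D_j))=\delta_{ij}.$$

\medskip\noindent\emph{Step 3.} We show that $k\leq\ell$.

Let $V$ be a simple quotient of $\Ind_A^Q\chi$, with canonical generator $v$. Consider the vectors $a_1\cdots a_qv$ in which each letter is one of the $D_j$ or a homogeneous element of $E$. Let $V_q$ be the span of those with $q$ letters, at least one of them in $E$. Thus $V_0=0$. For $y=y_i$ we have $yv=0$ and $(y,a_\mu)\in A$, so
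\begin{align*}
ya_1\cdots a_qv={}&\sum_\mu\pm\chi((y,a_\mu))\,a_1\cdots\widehat{a_\mu}\cdots a_qv\\
&+\sum_{\mu<\nu}\pm a_1\cdots\widehat{a_\mu}\cdots((y,a_\mu),a_\nu)\cdots a_qv,
\end{align*}
where a hat now marks an omitted letter. The second sum lies in $V_{q-1}$, since $E$ is an ideal. Also $\chi((y,a_\mu))=0$ when $a_\mu\in E$. Therefore $y_iV_q\su V_{q-1}$.

For $\sigma\su\{1,\dots,k\}$, let $D_\sigma$ and $y_\sigma$ be the ordered products. Modulo $V_{|\sigma|-1}$, the vector $y_iD_\sigma v$ equals $\pm D_{\sigma\setminus\{i\}}v$ if $i\in\sigma$, and $0$ otherwise. So $y_\tau D_\sigma v=\pm\delta_{\tau\sigma}v$ whenever $|\tau|\geq|\sigma|$. The $2^k$ vectors $D_\sigma v$ are therefore linearly independent, and $2^k\leq\dim V\leq2^\ell$.

\medskip
We conclude that $\dim E/P''\leq t+t^2+t^2\ell\leq3t^2\ell$. As $P$ is nilpotent and $I=(I,I)$, we have $I\not\su P$. Choose a homogeneous non-zero $\psi\in I^*$ that vanishes on $I\cap P$. Every element of $Q\psi$ vanishes on $I\cap P''$, which gives the bound.
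\end{proof}

\begin{prop}\label{linear}
Suppose that $s(L)\leq2^\ell$, and that $p>3$ or $L_0$ is solvable. Then $L$ has a subalgebra $B$ with $s(B)=1$ and $\dim L/B=O(\ell^{27})$. If in addition $L_1=0$ or $L$ is solvable, one can take $\dim L/B=O(\ell^3)$.
\end{prop}
\begin{proof}
Assume that $s(L)>1$. We shall find a simple module of dimension greater than $1$, and a homogeneous $v\neq0$ in it, with $\dim Lv=O(\ell^{13})$. In the two special cases we shall get $\dim Lv=O(\ell)$. The hypotheses pass to subalgebras of finite index, so at most $\ell$ applications of Corollary \ref{step} then prove the proposition.

Among the finite-dimensional quotients $Q$ of $L$ with $s(Q)>1$, choose one of least dimension. Every simple $Q$-module of dimension greater than $1$ is faithful. Let $I$ be a minimal Lie ideal of $Q$, and let $E$ be the ideal it generates. Then $s(Q/E)=1$, $E_1=I_1$ and $(E,Q)\su I$.

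If $\dim I=1$, then $Q$ acts triangularly on $I$, $E/I$ and $Q/E$, and Lemma \ref{solvable} applies. Suppose that $\dim I>1$. Then $I$ and $I^*$ are faithful simple modules, so $I=(I,I)$. This cannot happen when $L$ is solvable. If $Q_1=0$, then $Q_0$ is not solvable, so $p>3$ and Lemma \ref{even} applies. The proposition is now proved in the two special cases.

Finally let $Q_1\neq0$. Then $I_1\neq0$, for otherwise $Q_1$ would annihilate $I$. By the even case, $Q_0$ has a subalgebra of codimension $d=O(\ell^3)$ whose simple modules are all one-dimensional. Let $\varphi\in I_1^*$ be an eigenvector of this subalgebra, extended by zero on $I_0$. Then $\dim Q_0\varphi\leq d+1$.

Both $\dim I_0\varphi$ and $\dim I_1\varphi$ equal the rank of the pairing $\varphi((x,y))$ between $I_0$ and $I_1$. Hence
$$\dim E\varphi\leq\dim Q_0\varphi+\dim I_0\varphi\leq2d+2.$$
Proposition \ref{outer} applies with $t=O(\ell^6)$, and gives $v=\psi$ with $\dim Lv=O(\ell^{13})$.
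\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We have $s(L)\leq2n^2=2^\ell$. Put $\Delta=\Delta(L)$. By Theorem \ref{main}, $[L:\Delta]\leq n$, so $\dim L/\Delta\leq\ell$.

Every subalgebra $H\su\Delta$ with $s(H)=1$ is non-matrix. Indeed, $u(H)$ is PI and $\Delta(H)=H$. Each finite-dimensional ungraded simple module is a composition factor of a graded module, so it is one-dimensional. Thus Theorem \ref{main} applies to $H$ with $n=1$. Applying Proposition \ref{linear} to $\Delta$ now gives the subalgebra $B$ in (2), with $s(B)=1$.

We next construct the ideal. Let $I^{(0)}$ be the kernel of the action of $L$ on $\Ind_\Delta^L\K$. It lies in $\Delta$, and has codimension at most $n\ell$ by Lemma \ref{base}. Suppose that $s(I^{(k)})>1$. Choose a simple $I^{(k)}$-module $U$ with $\dim U>1$, and a simple $L$-module $V$ that contains it. Let $I^{(k+1)}$ be the annihilator of $V$ in $I^{(k)}$. This is an ideal of $L$. It acts trivially on $U$ and on $I^{(k)}/I^{(k+1)}$, so $s(I^{(k+1)})\leq s(I^{(k)})/2$ by Proposition \ref{halve}. After at most $\ell$ steps we reach an ideal $I\su\Delta$ with $s(I)=1$.

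Each step raises the codimension by at most the dimension of the image of $L$ in $\End(V)$. This dimension is at most $s(V)\leq2n^2$, so $\dim L/I\leq3n^2\ell$, which proves (1). Under the hypotheses of (2), $B$ has a homogeneous eigenvector in $V$. Lemma \ref{base} then bounds each step by $2n(1+\dim L/B)$, and (2) follows.

For the converse, let $B$ be non-matrix of finite index $r$. By Theorem \ref{main}, $\Delta(B)=B$, and Proposition \ref{upper} applies to $B$ with $m=1$. The embedding $u(L)\su M_r(u(B))$ shows that the values of $\St_{2r}$ generate a nil ideal of bounded index. Hence $c(L)\leq r$.
\end{proof}

\begin{eg}\label{zass}
Let $L=L_0$ be the $p$-envelope of the Zassenhaus algebra $W(1;e)$ in its derivation algebra. The standard maximal subalgebra $B$ of $W(1;e)$ is a restricted subalgebra of $L$ of index $p^e$, and $(B,B)$ is $p$-nilpotent. So $B$ is non-matrix and $c(L)\leq n=p^e$. Every non-zero ideal of $L$ contains $W(1;e)$ and has it as a simple module of dimension $n$. Hence the only non-matrix ideal of $L$ is zero, and its codimension is $n+e-1$.
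\end{eg}

\end{document}
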